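\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\bT}{\mathbf T}
\newcommand{\fr}{\mathfrak r}
\numberwithin{equation}{section}

\begin{document}
\title[KdV equation]{A power-law resonance regime for the KdV equation with slowly decaying Wigner--von Neumann type initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the KdV equation with initial data supported on the left half-line and having a Wigner--von Neumann tail $|x|^{-\alpha}\sin(2x+\phi)$ of any amplitude. For an explicit family with $\alpha=1$, Rybkin found that the solution decays like $(\log t/t)^{1/2}$ on the ray $x=-12t$. We treat all such data with $0<\alpha<1$, in the whole resonance region around that ray. The exact rate of decay is $t^{-\alpha/(1+\alpha)}$. The wave has a self-similar envelope, determined by a double obstacle problem. It has one phase ahead of a critical curve and two phases behind it. For square integrable data we also find the phase in the one-phase zone, which contains the resonance ray, up to $o(1)$.
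\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the large-time behavior of the solution to the Korteweg--de Vries (KdV) equation
\begin{equation}\label{KdV}
\partial_tq-6q\partial_xq+\partial_x^3q=0,\qquad q(x,0)=q_0(x),
\end{equation}
when $q_0$ has a long oscillating tail. For short-range data the nonlinear steepest descent method \cite{DZ,GT} shows that on a ray $x=-12k_0^2t$ the solution is a wave of amplitude
\begin{equation}\label{ZM}
\sqrt{\frac{4\nu k_0}{3t}},\qquad \nu=-\frac1{2\pi}\log\left(1-|R(k_0)|^2\right),
\end{equation}
where $R$ is the reflection coefficient. This formula loses its meaning at a point of full reflection. A Wigner--von Neumann (WvN) tail $|x|^{-\alpha}\sin2x$ creates such a point at $k=1$.

The large-time problem for WvN data was posed by Matveev; see \cite{GR22,R25} for its history. The inverse scattering transform (IST) is available for weak tails with $\alpha=1$ \cite{GR22}, and for all bounded data that decay rapidly at $+\infty$ \cite{GR15,R18}. For square integrable data see also \cite{L2}. Rybkin \cite{R25} considered an explicit one-parameter family with $\alpha=1$, supported on $(-\infty,0)$ and having rational $R$. He obtained an asymptotic formula on the ray $x=-12t$ with amplitude of order $(\log t/t)^{1/2}$, and called this the resonance regime. He suggested that the phenomenon accompanies every isolated point of full reflection, and left open the description of a region around the ray. Logarithmic effects of the same kind appear in \cite{AS,DVZ,Kam}.

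We describe the resonance regime for all slower tails, $0<\alpha<1$, with no smallness, smoothness or spectral assumptions. The logarithm is replaced by a power of $t$, and the resonance region acquires a two-phase zone.

There are two obstacles to the usual steepest descent. The transmission coefficient vanishes exponentially at $k=1$ \cite{Sim}. Also, the negative spectrum may be infinite, and little is known about $R$ at zero energy. We therefore work with the diagonal Green's function and use its positivity in place of local parametrices. Subharmonicity shows that the size of the Jost solution near $k=1$ is governed by an obstacle problem. A Gaussian smoothing of the trace formula turns this rough information into pointwise asymptotics.

Several ideas are borrowed. The obstacle problem is of Lax--Levermore type \cite{LL}, and its solution is the real part of a $g$-function in the sense of \cite{DVZ}. The trace formula is that of Gesztesy and Simon \cite{GS}. Identifying limits by their being reflectionless is in the spirit of \cite{Rem}, and the polynomial calculation in Section \ref{sec main} is standard in finite-gap theory \cite{GH}. A priori estimates were used as a substitute for local parametrices in \cite{Pio}.

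Section \ref{sec not} collects notation and standard facts, and Section \ref{sec res} contains the statements. Section \ref{sec tail} deals with the scattering data and Section \ref{sec green} with a priori bounds. In Section \ref{sec trace} we localize the trace formula. The obstacle problem is derived and solved in Section \ref{sec obst}. The main theorem is proved in Section \ref{sec main} and the phase is computed in Section \ref{sec phase}. Section \ref{sec concl} lists what remains open.

\section{Notation and auxiliaries}\label{sec not}

We write $\C^+$ for the upper half-plane, $z=s+i\eta$, $\jb z=1+|z|$, $F^*(z)=\overline{F(\bar z)}$ and $\delta(k)=\operatorname{dist}(k,\mathbb Z)$. The Poisson integral is denoted by $\mathcal P$, and
\[
\mathcal SF(k)=\frac1{\pi i}\int_\R\frac{F(s)\,ds}{s-k}.
\]
Statements about boundary values hold almost everywhere. The even extension of a function on $\C^+$ takes equal values at $z$ and $\bar z$. Positive constants $c,C$ do not depend on $x,t$. We use the following facts.

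\begin{enumerate}
\item[(A)] If $g$ is a Herglotz function and $c\le|g(i)|\le C$, then $|g(E)|^{\pm1}\le C\jb E^2/\im E$ and $\int_\R|g(\lambda)|^{-1/2}\jb\lambda^{-2}d\lambda\le C$.
\item[(B)] (Hartogs.) Let subharmonic functions $p_n$ be locally uniformly bounded and converge a.e. Then the limit agrees a.e.\ with a subharmonic function $p$, and $\limsup p_n(z_n)\le p(z)$ whenever $z_n\to z$.
\item[(C)] The eigenvalues $-\kappa_j^2$ of $-\partial_x^2+V$ satisfy $\sum\kappa_j\le\frac12\int|V|$ \cite{HLT}.
\item[(D)] Let $f$ be continuous, even and superharmonic in a disc centered on $\R$. Suppose $f\ge0$ on $\R$ and $f$ is harmonic off its real zeros. Then $f$ is $C^1$ up to $\R$ from each side \cite{Lew,Caf}.
\item[(E)] (Nehari, Hartman; see \cite{Pel}.) The Hankel operator $U\mapsto P_-(\sigma U)$ on $H^2$ has norm $\operatorname{dist}(\sigma,H^\infty)$. It is compact if $\sigma\in H^\infty+C_0(\R)$.
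\end{enumerate}

\section{The class of initial data and main results}\label{sec res}

Throughout, $q_0$ is real and bounded, vanishes for $x>0$, and
\begin{equation}\label{data}
q_0(x)=4\gamma\,\frac{\sin(2x+\phi)}{|x|^\alpha}+O(|x|^{-1-\alpha}),\quad x\to-\infty,\qquad\gamma>0,\quad0<\alpha<1.
\end{equation}
Other frequencies are obtained by rescaling. By \cite[Theorem 1.2]{R18}, the solutions with data $q_01_{(-L,0)}$ converge for $t>0$, as $L\to\infty$, to a classical solution $q(x,t)$ given by the IST. This is the solution we study.

Let $R$ be the right reflection coefficient of $q_0$, and let $-\kappa_1^2<-\kappa_2^2<\dots$ be the negative eigenvalues. Put
\[
W=-\log(1-|R|^2),\quad\beta=\frac{1-\alpha}\alpha,\quad W_0(s)=c_0|s|^{-\beta},\quad c_0=\gamma^{1/\alpha}\,\mathrm B\Big(\frac\beta2,\frac12\Big),
\]
where $\mathrm B$ is the beta function. We shall see that $W(k)/W_0(k-1)\to1$ as $k\to1$. The scales of the problem are
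\[
w=t^{-\alpha/(1+\alpha)},\qquad N=tw^2=w^{-\beta}=(tw)^{1-\alpha},\qquad k_0=\sqrt{-x/12t}=1+wy.
\]
The last equation defines the similarity variable $y$. The \emph{resonance region} is $y=O(1)$, that is, $x+12t=O(t^{1/(1+\alpha)})$.

\medskip
\noindent\textbf{Obstacle problem.} Given $y\in\R$, find $h=O(\jb z^{1-\alpha})$, harmonic in $\C^+$ and continuous up to $\R$, such that:
\begin{enumerate}
\item $0\le h\le W_0$ on $\R$;
\item the even extension of $f=h-24\im(z-y)^2$ is subharmonic near each real point where $h>0$, and superharmonic near each real point where $h<W_0$.
\end{enumerate}
The components of $\Gamma_y=\{s\in\R:0<h(s)<W_0(s)\}$ are called \emph{gaps}. We write them as $(a_j,b_j)=(m_j-\ell_j,m_j+\ell_j)$, and drop the index if there is only one.

\begin{theorem}[On the gaps]\label{thm gaps}
The obstacle problem has a unique solution. It has one or two gaps, and they are bounded. There is $y_*\in(0,\infty)$ such that there is one gap for $y<y_*$ and there are two for $y>y_*$. For $y<y_*$ the pair $(\ell,m)$ is the unique solution with $\ell>\max(m,0)$ of
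\begin{equation}\label{ends}
24\pi\ell=\int_0^\infty\frac{\beta c_0\cosh\theta\,d\theta}{(\ell\cosh\theta-m)^{1/\alpha}},\qquad
48\pi(y-m)=\int_0^\infty\frac{\beta c_0\,d\theta}{(\ell\cosh\theta-m)^{1/\alpha}},
\end{equation}
and it depends continuously on $y$.
\end{theorem}

From now on $k_0$ ranges over a fixed compact interval $\mathcal I\subset(0,\infty)$ with $1$ in its interior, and $t\to+\infty$.

\begin{theorem}[On the resonance regime]\label{thm main}
Let $q_0$ satisfy \eqref{data}.
\begin{enumerate}
\item We have
\[
\lim_{t\to\infty}t^{\alpha/(1+\alpha)}\sup_{k_0\in\mathcal I}|q(x,t)|=2\sup_{y\in\R}|\Gamma_y|\in(0,\infty).
\]
If $|y|\to\infty$, then $q(x,t)=o(w)$.
\item Every sequence of points $(x,t)$ along which $y$ has a finite limit contains a subsequence along which, locally uniformly in $\zeta\in\R$,
\[
q(x',t)=4w\re\big(Z(\zeta)e^{2ix'}\big)+o(w),\qquad x'=x+\zeta/w.
\]
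If there is one gap for the limiting $y$, then $Z=\ell e^{i(2m\zeta+\theta_0)}$ with $\theta_0\in\R$. If there are two, then
\[
|Z|^2=(\ell_1-\ell_2)^2+4\ell_1\ell_2\operatorname{sn}^2\big(\varkappa(\zeta-\zeta_0)\big),\qquad\varkappa^2=(a_2-a_1)(b_2-b_1).
\]
The elliptic modulus is $2\sqrt{\ell_1\ell_2}/\varkappa$, and $\zeta_0=\infty$ is allowed if $b_1=a_2$.
\end{enumerate}
\end{theorem}

\begin{theorem}[On the phase]\label{thm phase}
Suppose in addition that $q_0\in L^2$, that is, $\alpha>1/2$. Then, uniformly for $y$ in compact subsets of $(-\infty,y_*)$,
\[
q(x,t)=-4\ell(y)\,t^{-\alpha/(1+\alpha)}\big(\sin\vartheta(x,t)+o(1)\big).
\]
Here, with $k_a=1+wa$, $k_b=1+wb$ and $k_m=1+wm$,
\begin{equation}\label{phase}
\begin{split}
\vartheta={}&8tk_m^3+2xk_m+12N\ell^2+\arg R(1)-4\sum_j\arctan\kappa_j\\
&+\frac1\pi\int_{-1}^{k_a}\frac{W(k)\,dk}{\sqrt{(k_a-k)(k_b-k)}}.
\end{split}
\end{equation}
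\end{theorem}

\begin{remark}
Since $y_*>0$, Theorem \ref{thm phase} covers the ray $x=-12t$. There the first three terms of \eqref{phase} equal $-16t+12(2m^2+\ell^2)t^{(1-\alpha)/(1+\alpha)}+o(1)$.
\end{remark}

\begin{remark}
The point $k=1$ is an isolated point of full reflection for all data \eqref{data}. So a resonance regime does occur, as expected in \cite{R25}, but the rate $(\log t/t)^{1/2}$ is not universal. Every rate $t^{-p}$ with $0<p<1/2$ is attained.
\end{remark}

\begin{remark}
As $y\to-\infty$, \eqref{ends} gives $24\pi\ell^2/W_0(y)\to1$. Thus the amplitude $4w\ell$ matches \eqref{ZM}.
\end{remark}

\section{Reflection from the tail}\label{sec tail}

Write a solution of $-\psi''+q_0\psi=k^2\psi$ as $\psi=\psi_1+\psi_2$, $\psi'=ik(\psi_2-\psi_1)$. Then
\begin{equation}\label{sys}
\psi_1'=-ik\psi_1-\frac{q_0}{2ik}\psi,\qquad\psi_2'=ik\psi_2+\frac{q_0}{2ik}\psi,
\end{equation}
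and $p=\psi_2/\psi_1$ solves
\begin{equation}\label{ric}
p'=2ikp+\frac{q_0}{2ik}(1+p)^2.
\end{equation}
Let $\bT_X(k)$ be the transfer matrix of \eqref{sys} from $-X$ to $0$. For real $k$ it lies in $SU(1,1)$, so \eqref{ric} preserves the hyperbolic metric of the unit disc.

Let $R_X(k)$ be the value $p(-X)$ for the Weyl solution at $-\infty$. Then $R=R_0$. The Herglotz property of the Weyl function gives
\begin{equation}\label{disc}
|R_X(k)|\le(|k|+\im k)/|\re k|,\qquad k\in\C^+.
\end{equation}
The coefficients of the truncated potentials converge to $R_X$ off the imaginary axis, and hence weakly on $\R$. Moreover,
\begin{equation}\label{high}
|R_X(k)|\le1\quad\text{if}\quad|k|\im k>\sup_{x<-X}|q_0|,
\end{equation}
because the flow \eqref{ric} then maps the unit disc into itself.

\begin{lemma}\label{lem tail}
For real $k$,
\begin{equation}\label{tail}
|R_X(k)|\le\frac{C\jb X^{-\alpha}}{\delta(k)\jb k},\qquad W(k)\le C\delta(k)^{-\beta}.
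\end{equation}
If $\im k\ge0$ and $\delta(\re k)\ge X^{-\alpha}$, then
\begin{equation}\label{Tbound}
\log\|\bT_X(k)\|\le C\delta(\re k)^{-\beta}+CX\im k.
\end{equation}
\end{lemma}

\begin{proof}
Let $k$ be real and $\delta=\delta(k)$. Replace $q_0$ in \eqref{ric} by $\mathsf a\sin(2x+\phi)$, where $\mathsf a$ is complex and $|\mathsf a|\le c\delta\jb k$. We claim that there is a $\pi$-periodic solution $p(x;\mathsf a)$, analytic in $\mathsf a$, with $|p|\le1/4$ and $p(x;0)=0$.

The operator $\mathcal J=(\partial_x-2ik)^{-1}$ has norm at most $C/\delta$ on continuous periodic functions. For $|k|\ge1/2$ the contraction principle therefore applies to \eqref{ric}. For $|k|<1/2$ put $p=n/(2ik-n)$. The equation becomes $n=\mathcal J(\mathsf a\sin(2x+\phi)-n^2)$. Since $\mathcal J\sin(2x+\phi)=O(1)$, this is a contraction on a ball $\|n\|\le C|\mathsf a|$. The claim follows.

By Cauchy's estimate, $|\partial_{\mathsf a}p|\le C/(\delta\jb k)$ on a smaller disc. So $p(x;4\gamma|x|^{-\alpha})$ solves \eqref{ric} with an error at most $C|x|^{-1-\alpha}/(\delta\jb k)$. The hyperbolic distance to an exact solution changes by at most a constant times the integral of this error. This proves the first bound in \eqref{tail} for truncated potentials, and it survives the weak limit.

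Next let $Q=\int_{-\infty}^xq_0=O(\jb x^{-\alpha})$. For real $k$, the logarithmic derivative of
\[
(k^2+\jb x^{-2\alpha})|\psi|^2+|\psi'-Q\psi|^2
\]
is $O(\jb x^{-\alpha})$. Hence $\|\bT_X\|\le C\jb k|k|^{-1}\exp(CX^{1-\alpha})$. For $X\ge X_1=C\delta^{-1/\alpha}$ we have $|R_X|\le1/2$. Thus $\|\bT_X\|^2$ is comparable to $e^W$ for all such $X$. This gives the bound on $W$, and also
\[
\log\big\|k(k+i)^{-1}e^{ikX}\bT_X(k)\big\|\le C\min(\jb X^{1-\alpha},\delta(k)^{-\beta}),\qquad k\in\R.
\]
The matrix on the left is bounded and analytic in $\C^+$. Take $k\in\C^+$ and put $\delta=\delta(\re k)$. The set $\{s:\delta(s)<\delta/2\}$ has harmonic measure at most $C\im k/\delta$ at $k$. Poisson's inequality now gives \eqref{Tbound}.
\end{proof}

In the next lemma $w\to0$ is a free parameter and $N=w^{-\beta}$. Put $\gamma_1=\gamma$ and $\gamma_n=0$ for $n\ge2$.

\begin{lemma}\label{lem wkb}
Fix an integer $n\ge1$ and $\Xi>0$. Let $k=n+wz$, with $z\ne0$ if $n\ge2$. Let $X\in\pi\mathbb Z$ and $Xw^{1/\alpha}\to\Xi$.
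\begin{enumerate}
\item Locally uniformly in $z$, and with equality for real $z$,
\[
\frac2N\log\|\bT_X\|\le\Lambda_\Xi(z)+o(1),\qquad\Lambda_\Xi(z)=2\int_0^\Xi\Big|\re\sqrt{\gamma_n^2\zeta^{-2\alpha}-z^2}\Big|\,d\zeta.
\]
\item For real $z$ with $|z|>\gamma_n\Xi^{-\alpha}$, $R_X$ converges locally uniformly to a continuous function $p_\Xi$ with $|p_\Xi|<1$. If $n\ge2$, then $p_\Xi=0$.
\item $W(k)/W_0(k-1)\to1$ as $k\to1$ in $\R$. As $k\to1$ in $\overline{\C^+}$, $R(k)$ has a unimodular limit $R(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the potential $4w\mathsf a\sin(2x+\phi)$ the transfer matrix over a period is $(-1)^n\exp(\pi w\mathbf M)$. Here $\mathbf M(\mathsf a,z,w)$ is analytic and traceless, and lies in $\mathfrak{su}(1,1)$ for real arguments. Averaging \eqref{sys} gives
\[
\mathbf M(\mathsf a,z,0)=\begin{pmatrix}-iz&-\mathsf ae^{-i\phi}\\-\mathsf ae^{i\phi}&iz\end{pmatrix}
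\]
for $n=1$. For $n\ge2$ the off-diagonal entries are absent.

One period changes $\zeta=w^{1/\alpha}|x|$ by $\pi w/N$. For $\zeta$ in a compact subset of $(0,\infty)$, the one-period matrix of $q_0$ is the above with $\mathsf a=\gamma\zeta^{-\alpha}$, up to $O(w^2/N)$. Consider an interval on which the eigenvalues $\pm\theta$ of $\mathbf M$ stay apart. Pass to a smooth eigenbasis, normalized so that the derivative of each vector is parallel to the other. Up to sign, the one-period matrix becomes $\operatorname{diag}(e^{\pm\pi w\theta})$, plus a smooth off-diagonal term $O(w/N)$, plus $O(w^2/N)$. A further change of basis $\mathbf I+O(1/N)$ removes the off-diagonal term and leaves an error $O(w^2/N+w/N^2)$. There are $O(N/w)$ periods, so the errors add up to $o(1)$.

The remaining intervals are $\eps$-neighborhoods of $\zeta=0$ and of the turning point, if there is one. By Gronwall's inequality they change $\log\|\bT_X\|$ by $O(\eps^{1-\alpha}N)$. This proves the inequality in (1). For real $z$, $\theta$ is real before the turning point and imaginary after it, which gives equality.

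Between $\Xi$ and a large $\Xi'$, the flow in (2) carries the eigendirection lying in the unit disc to the corresponding eigendirection, up to $o(1)$. At $\Xi'$ both this direction and the Weyl solution have $p=O(\Xi'^{-\alpha})$, by \eqref{tail}. Since the flow is isometric, (2) follows on letting $\Xi'\to\infty$.

The first claim in (3) is (1) with $w=|k-1|$ and $\Xi$ large, since then $\Lambda_\Xi(\pm1)=c_0$. For the second, let $R^{(j)}$ be the reflection coefficient of $q_01_{(-\pi j,0)}$, and let $k$ be real. By (1) with $w=(\pi j)^{-\alpha}$ and $\Xi=1$,
\[
1-|R^{(j)}|^2\le Ce^{-cj^{1-\alpha}}\quad\text{for}\quad j\le C|k-1|^{-1/\alpha}.
\]
The hyperbolic distances between consecutive $R^{(j)}$, and between the last one and $R$, are bounded. Hence $|R-R^{(j)}|\le C\sum_{l\ge j}e^{-cl^{1-\alpha}}$. Each $R^{(j)}$ is continuous, so $R$ has a limit at $1$ along $\R$. By \eqref{disc} it has the same limit in $\overline{\C^+}$.
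\end{proof}

\section{The Green's function and a priori bounds}\label{sec green}

Put $\Theta=8tk^3+2xk$, $r=Re^{i\Theta}$ and $\kappa=1+\|q_0\|_\infty^{1/2}$. Note that
\begin{equation}\label{ImTheta}
\im\Theta=24t\im k\,\big((\re k)^2-\tfrac13(\im k)^2-k_0^2\big).
\end{equation}
The right Jost solution at time $t>0$ is $\psi^+=e^{ikx}u$, where $u=1+\int_0^\infty\mathsf K(s)e^{iks}ds$ and
\[
\mathsf K(s)+\Omega(s)+\int_0^\infty\Omega(s+s')\mathsf K(s')\,ds'=0,\qquad\Omega(s)=\frac1{2\pi}\int_{\R+i\kappa}r(k)e^{iks}dk.
\]
Raising the contour shows that $\Omega$, and hence $\mathsf K$, decays faster than any exponential. So $u$ is entire. Put
\[
v=u^*+ru,\qquad G=uv,\qquad g(E)=\frac{iG(k)}{2k},\quad E=k^2.
\]
Then $\psi^-=e^{-ikx}v$ solves the same Schr\"odinger equation as $\psi^+$. The functions $\mathfrak m_\pm=\pm\partial_x\psi^\pm/\psi^\pm$ and $g=-1/(\mathfrak m_++\mathfrak m_-)$ are Herglotz in $E$. Also, nontangentially at infinity,
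\begin{equation}\label{Ginf}
G=1+\frac{q(x,t)}{2k^2}+O(k^{-3}).
\end{equation}
These facts are classical for $C_0^\infty$ data, and they pass to the limit as in \cite{GR15,R18}. Indeed, under bounded approximation of $q_0$ the kernels $\Omega$ converge with all derivatives. The limiting Marchenko operator is invertible, because it is a compact perturbation of the identity with quadratic form at least $\int(1-|R|)|\hat F|^2$.

On the real line we have $|G|\le2|u|^2$, $|\arg G|\le\arcsin|R|$, and
\begin{equation}\label{pos}
2\re G=|v|^2+e^{-W}|u|^2,\qquad2\re G^{-1}=|u|^{-2}+e^{-W}|v|^{-2}.
\end{equation}
By \eqref{tail}, $\int|\arg G|\jb k^{-1}dk\le C$. So the exponential representation of $g$ reads $G=G_1G_2$, where
\[
G_1=\exp\frac1\pi\int_\R\frac{\arg G(s)}{s-k}ds,\qquad G_2=\exp\frac1\pi\int_{-\kappa^2}^0\frac{\arg g(\lambda)}{\lambda-k^2}d\lambda.
\]
Here $\re G_1>0$ in $\C^+$ and $c\le G_1(i)\le C$. On $\R$ we have $k^2/(k^2+\kappa^2)\le G_2\le1$. Everywhere, $|\log|G_2||\le C+2\log^+(1/\operatorname{dist}(k^2,[-\kappa^2,0]))$. It follows that (A) applies to $g$ uniformly in $x,t$, and that
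\begin{equation}\label{L2}
\int_\R\Big(e^{-W}|u|^2+\frac{k^2}{\jb k^2}|u|^{-2}\Big)\frac{dk}{\jb k^2}\le C.
\end{equation}

The zeros of $u$ in $\C^+$ are zeros of $g$, and the poles of $g$ are among the $-\kappa_j^2$. By interlacing, these zeros are points $i\mu_j$ with $\mu_j\le\kappa_j$. Let $\cB$ be their Blaschke product. The function $u/\cB$ is outer, and $|u|^2\ge|G|/2$ on $\R$. Hence in $\C^+$
\begin{equation}\label{vbound}
|u|^2\ge\frac{|G_1||\cB|^2}{2|1+i\kappa/k|^2},\qquad|v|^2\le2|G||G_2||\cB|^{-2}|1+i\kappa/k|^2.
\end{equation}
Since $G=uv$, the second inequality also bounds $|v|/|u|$.

\begin{lemma}\label{lem apriori}
Let $d(k)=\min|k\mp k_0|$ and $\varphi(k)=(tw+td(k))^{1-\alpha}$. Then $\log|u|\le C\varphi$ in $\overline{\C^+}$. Moreover,
\begin{equation}\label{bla}
\sum_j\mu_j+\sum_{\kappa_j\ge t^{-\alpha/2}}\kappa_j\le Ct^{1-\alpha},\qquad\log\frac1{|\cB(k)|}\le\frac{Ct^{1-\alpha}\im k}{(\re k)^2}.
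\end{equation}
\end{lemma}

\begin{proof}
The function
\begin{equation}\label{F}
F=uu^*=G-ru^2
\end{equation}
is entire, satisfies $F^*=F$, and equals $|u|^2$ on $\R$. Let $H=2\log^+|u|$ and $M=\sup_\R H/\varphi<\infty$. Fix a real $k$ and put $\rho=\eps(tw+td(k))^{-\alpha}\le\eps w$. Let $\operatorname{av}$ be the average over the upper semicircle with center $k$ and radius $\rho$.

On this semicircle $-\im\Theta\le C\varphi(k)$, by \eqref{ImTheta}. By (A) and \eqref{disc}, the averages of $\log^+|G|$ and $\log^+|R|$ are at most $C\log(\jb k/\rho)$. Since $\log^+|F|$ is subharmonic,
\[
H(k)\le\operatorname{av}\mathcal PH+C_\eps\varphi(k).
\]
By \eqref{tail}, \eqref{L2} and Chebyshev's inequality, $H\le C\rho^{-\beta}+C\log\jb k\le C_\eps\varphi(k)$ on a quarter of $[k-\rho,k+\rho]$. The averaged harmonic measure of this set is at least an absolute constant $c$. Elsewhere we use $H(s)\le M\varphi(k)+M(t|s-k|)^{1-\alpha}$. The result is
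\[
M\le(1-c+C\eps^{1-\alpha})M+C_\eps.
\]
For small $\eps$ this gives $M\le C$. Poisson's inequality extends the bound to $\C^+$.

Now let $\rho=t^{-\alpha/2}$. By \eqref{F} and subharmonicity, $\log|F|\le Ct\rho$ for $|k|\le4\rho$. By \eqref{L2}, $F\ge c\rho^3$ at some point of $[\rho/2,\rho]$. Jensen's formula shows that $F$ has at most $Ct\rho$ zeros in $|k|\le\rho$. So the $\mu_j\le\rho$ add up to at most $Ct\rho^2=Ct^{1-\alpha}$.

For $x<-Ct$ we have $|q_0|\le\rho^2/2$. The min-max principle and (C) therefore give $\sum_{\kappa_j\ge\rho}\kappa_j\le C\int_{-Ct}^0|q_0|\le Ct^{1-\alpha}$. Finally, $-\log|\cB|\le2\im k\sum\mu_j/(\re k)^2$.
\end{proof}

\section{A smoothed trace formula}\label{sec trace}

Fix $M\ge1$. Put $\tau=Mt$, $\mathcal G(E)=\sqrt{\tau/\pi}\,e^{-\tau E^2}$, and
\[
\tilde g(\lambda)=\int_{\R+i}\mathcal G(E-\lambda)g(E)\,dE,\qquad\tilde G=-2ik\,\tilde g(k^2).
\]
In $\C^+$ the entire function $\tilde g$ is an average of real translates of $g$. So it is Herglotz, (A) applies to it, and $\tilde G$ satisfies \eqref{Ginf} as $E\to i\infty$. Let $\xi(\lambda)$ be the argument of $\tilde G$ at $k^2=\lambda+i0$; thus $|\xi|\le\pi$. We show below that $\xi\in L^1$. It follows that
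\begin{equation}\label{trace}
\log\tilde G=\frac1\pi\int_\R\frac{\xi(\lambda)\,d\lambda}{\lambda-k^2},\qquad q(x,t)=-\frac2\pi\int_\R\xi(\lambda)\,d\lambda.
\end{equation}

We use two splittings $G=\cN+\cE$. The \emph{first splitting} is
\[
\cN=uu^*,\qquad\cE=ru^2.
\]
For the \emph{second splitting}, choose $X>0$ and a constant $p$ with $|p|<1$. Put
\begin{gather*}
\begin{pmatrix}A&B^*\\B&A^*\end{pmatrix}=\frac{\bT_X}{\sqrt{1-|p|^2}}\begin{pmatrix}1&\bar p\\p&1\end{pmatrix},\qquad\fr=\frac{R_X-p}{1-\bar pR_X},\\
D=A+B^*\fr,\qquad\Phi=Au^*+Be^{i\Theta}u.
\end{gather*}
Then $DR=B+A^*\fr$ and $1/D=A^*-B^*R$. Therefore $Dv=\Phi+\fr e^{i\Theta}\Phi^*$ and $\Phi^*=u/D+B^*e^{-i\Theta}v$. Multiplying, we obtain $G=\cN+\cE$ with
\[
\cN=\Phi^*(\Phi+\fr e^{i\Theta}\Phi^*),\qquad\cE=-B^*De^{-i\Theta}v^2.
\]
On $\R$ we have $|D|^2e^{-W}=1-|\fr|^2$. So where $|\fr|\le1/2$,
\begin{equation}\label{Nsat}
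\cN=(1+O(|\fr|))\,e^W|v|^2.
\end{equation}

Call a quantity \emph{negligible} if it is $O((t\jb\lambda)^{-n})$ for every $n$.

\begin{lemma}\label{lem window}
Let $0<\rho\le\lambda/2$ and $\tau\rho^2\ge(t\jb\lambda)^c$, and put $I=[\lambda-\rho,\lambda+\rho]$. Suppose $\cE$ is bounded and analytic in the upper half-disc on $I$. Suppose also that on its semicircle
\begin{equation}\label{window}
|\cE|\le\omega\exp\big(\tfrac12\tau\rho^2-2\tau\rho\im E\big),\quad\text{where}\quad\int\omega\,|dE|\le(t\jb\lambda)^C.
\end{equation}
Then, up to a negligible error,
\[
\tilde g(\lambda)=\int_I\mathcal G(E-\lambda)\frac{i\cN}{2\sqrt E}\,dE.
\]
If moreover $|\arg\cN|\le\theta\le\pi/4$ on $I$, then $|\xi(\lambda)|\le\theta+\xi_0(\lambda)$, where $\|\xi_0\|_{L^1}\le Ct^{-5}$.
\end{lemma}

\begin{proof}
Near $I$, (A), \eqref{vbound} and Lemma \ref{lem apriori} give
\[
|G|\le\min\big(C\jb\lambda^3/\im E,\ \exp((t\jb\lambda)^C)\big).
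\]
So the integral of $|G|$ over the semicircle, or over a vertical segment issuing from $I$, is at most $(t\jb\lambda)^C$. In particular $\omega=t^C|G|$ is admissible in \eqref{window}.

Deform the contour defining $\tilde g$ into $I$, two vertical segments of height $\rho/2$, and two horizontal half-lines. Only $I$ gives a non-negligible contribution. Move the integral of the $\cE$ term to the semicircle. There $|e^{-\tau(E-\lambda)^2}|\le\exp(-\tau\rho^2+2\tau\rho\im E)$, so this term is negligible as well.

The last claim holds with $\xi_0=C(t\jb\lambda)^{-5}|\tilde g|^{-1/2}$, by (A).
\end{proof}

\begin{proposition}\label{prop far}
For every $\eps\in(0,1]$ there are $M$ and $K$ such that, for large $t$,
\[
\int_{|\lambda-k_0^2|>Kw}|\xi|\,d\lambda\le C\eps w,
\]
with $C$ independent of $\eps$. In particular, $|q(x,t)|\le Cw$ for $k_0\in\mathcal I$.
\end{proposition}

\begin{proof}
The $\eps w$-neighborhoods of the squares $n^2\le k_0^2+1$, including $0$, contribute at most $C\eps w$. We discard them. For $\lambda>0$ put $d=|\sqrt\lambda-k_0|\ge cKw$. We choose a small constant $c_1$ first, then $M$, then $K$. We use the relations
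\[
td^2=(td)^{1-\alpha}(d/w)^{1+\alpha},\qquad t^{-\alpha}=o(w).
\]

\emph{The range $\lambda>k_0^2+Kw$.} Use the first splitting, with $\rho=c_1d/M$. By Lemma \ref{lem apriori} and \eqref{ImTheta},
\[
\log|\cE|\le C(td)^{1-\alpha}-ctd\im E.
\]
So \eqref{window} holds for large $K$, and $|\xi|\le\xi_0$.

\emph{The range $0<\lambda<k_0^2-Kw$.} Let $\Delta\ge\eps w$ be the distance from $\lambda$ to the squares of integers. Use the second splitting, with
\[
p=0,\qquad X=c_1td,\qquad\rho=c_1\min(d/M,\Delta).
\]
In the half-disc $\delta(\re k)\ge c\Delta$, and $X^{-\alpha}/\Delta\le CK^{-\alpha}/\eps$ is small. By \eqref{Tbound}, \eqref{vbound} and \eqref{bla},
\[
\log\frac{|\cE|}{t^C|G|}\le C\Delta^{-\beta}+\big(CX+Ct^{1-\alpha}/\lambda-ctd\big)\im k\le C\Delta^{-\beta}-c'td\im E.
\]
We have $Mt\Delta^2\ge M\eps^{2+\beta}\Delta^{-\beta}$. Since $\Delta^{-\beta}\le X^{1-\alpha}$, we also have $td^2/M\ge cK^{1+\alpha}\Delta^{-\beta}/M$. Thus \eqref{window} holds. By \eqref{Nsat} and \eqref{tail},
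\[
|\xi|\le C(td)^{-\alpha}/\Delta+\xi_0.
\]
The first term is at most $CK^{-\alpha/2}\big((w/d)^{1+\alpha/2}+(w/\Delta)^{1+\alpha/2}\big)$. Its integral is at most $C(K\eps)^{-\alpha/2}w$, which is less than $\eps w$ for large $K$.

\emph{The range $\lambda<-\eps w$.} For all $\eta_0,\mu>0$ we have $\int_{\eta_0}^{2\eta_0}\log\big|\frac{\eta+\mu}{\eta-\mu}\big|d\eta\le C\mu$. By \eqref{bla} we can therefore choose $\eta_*\in[\frac14\sqrt{\eps w},\frac12\sqrt{\eps w}]$, at distance at least $t^{-3}$ from all $\kappa_j$, with
\[
-\log|\cB(i\eta_*)|\le Ct^{1-\alpha}/\eta_*.
\]
Consider the rectangle $|\re k|\le\eta_*$, $\eta_*\le\im k\le\kappa$. Use the second splitting with $p=0$ and $X=c_1t$. By \eqref{high}, $\cN$ is analytic in the rectangle.

On the boundary, $|G|$ and $|G_2|=|G/G_1|$ are at most $t^C$. Gronwall's inequality gives $\log\|\bT_X\|\le X\im k+CX^{1-\alpha}/|k|\le2X\im k$. Also $-\log|\cB|=o(t)\im k$ there, by \eqref{bla} and the inequality $|\cB(k)|\ge|\cB(i\im k)|$. Hence $|\cE|\le t^Ce^{-ct\eta_*}$ on the boundary.

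So $\oint g\,dE=i\oint\cE\,dk$ is negligible. This integral measures the total mass of the poles of $g$ below $-\eta_*^2$. If $\lambda\ge-2\kappa^2$, subtract these poles from $g$; this changes $\tilde g(\lambda)$ negligibly. In all cases the resulting function is positive on $[3\lambda/2,\lambda/2]$. The deformation used in Lemma \ref{lem window} shows that $\tilde g(\lambda)$ is negligibly close to $[0,\infty)$. Thus $|\xi|\le\xi_0$.
\end{proof}

\section{The obstacle problem}\label{sec obst}

From now on we also regard functions of $k$ as functions of $z$, where $k=1+wz$. By $W_0(z)=c_0(\pm z)^{-\beta}$ we mean the analytic continuation of $W_0$ from the half-line $\pm s>0$ under consideration.

\begin{proposition}\label{prop limit}
Consider a sequence of points $(x,t)$ along which $y$ has a finite limit, again denoted by $y$. Along a subsequence, $\frac2N\log|u|$ converges in $\C^+$ to a solution $h$ of the obstacle problem. For each $\eps>0$ and each compact subset of $\overline{\C^+}$, eventually
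\begin{equation}\label{uv}
|u|^2\le e^{N(h+\eps)},\qquad|v|^2\le\omega\,e^{N(-h+\eps)},
\end{equation}
where $\omega$ has bounded integrals over real intervals and over semicircles centered on $\R$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem apriori}, $h_t=\frac2N\log|u|\le C\jb z^{1-\alpha}$. On compact subsets of $\C^+$ we have $\log|G|=O(\log t)$, and $h_t\ge-o(1)$ by \eqref{vbound} and \eqref{bla}. So along a subsequence $h_t\to h$ and $\frac2N\log|v|\to-h$, where $h\ge0$ is harmonic.

By \eqref{L2} and Lemma \ref{lem wkb}(3), $(h_t-W_0)^+\to0$ locally in measure on $\R$. Therefore
\begin{equation}\label{hP}
h\le\mathcal P\min(C\jb s^{1-\alpha},W_0).
\end{equation}
Let $\overline h(s)$ and $\underline h(s)$ be the upper and lower limits of $h$ at $s\in\R$. By \eqref{hP}, $\overline h\le W_0$.

We have $N^{-1}\log|ru^2|\to f$ in $\C^+$. By \eqref{F} and \eqref{vbound}, the subharmonic functions $N^{-1}\log^+|F|$ are locally bounded and tend to $f^+$ off $\R$. By (B), the even extension of $f^+$ is subharmonic, and $\limsup h_t(s_t)\le\overline h(s)$ for real $s_t\to s$.

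Fix $s_0\in\R$ and a number $c'<2W_0(s_0)-\overline h(s_0)$. Let $Y=ve^{-i\Theta/2}/R$ above the real line and $Y=v^*e^{i\Theta/2}$ below it. Then $\frac2N\log|Y|$ is locally bounded above, and tends to the even extension of $-f$ off $\R$. The jump of $Y$ is
\[
J=e^{i\Theta/2}e^{-W}\bar u/r.
\]
Near $s_0$ it satisfies $|J|^2\le e^{-Nc''}$ with some $c''>c'$. Let $\mathcal CJ$ be its Cauchy integral over a small interval about $s_0$. Then $Y-\mathcal CJ$ is analytic near $s_0$, and $|\mathcal CJ|\le C\|J\|_\infty\jb{\log|\eta|}$. Apply (B) to $\max(\frac2N\log|Y-\mathcal CJ|,-c')$. We find that the even extension of $\min(f,c')$ is superharmonic near $s_0$.

On discs shrinking to a point, a bounded subharmonic function tends in the mean to its upper limit there. Hence $\min(\overline h,c')=\min(\underline h,c')$ at $s_0$. Since $2W_0-\overline h\ge\overline h$, it follows that $\overline h=\underline h$. So $h$ is continuous. Where $h<W_0$ we may take $c'>h(s_0)$. Thus $h$ solves the obstacle problem.

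The bound on $u$ in \eqref{uv} holds on $\R$ by (B), and above $\R$ by Poisson's inequality. The bound on $v$ holds near $s_0$ by (B), with $c'=h(s_0)-\eps/2$ and $\omega=C(1+|\mathcal CJ|^2/\|J\|_\infty^2)$. A finite covering completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm gaps}]
\emph{Existence and uniqueness.} Proposition \ref{prop limit} gives a solution. Any solution is the Poisson integral of its boundary values, so it tends to $0$ at infinity. Let $h_1,h_2$ be solutions for $y_1\le y_2$. The even function $h_1-h_2=f_1-f_2+48(y_2-y_1)|\eta|$ is subharmonic wherever it is positive. So $h_1\le h_2$. This proves uniqueness, and monotonicity in $y$.

\emph{The gaps are bounded.} For large $s_0$, compare $h$ in the unit disc about $s_0$ with
\[
C\big(\re(z-s_0)^2+2|\eta|\big),\qquad C=\sup h.
\]
The difference is nonpositive on the circle and subharmonic wherever it is positive. So $h(s_0)=0$. The same argument for $\re W_0-h$ gives $h=W_0$ near $-\infty$.

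\emph{The number of gaps is finite.} Near each real point, (D) applies to $f$ or to $\re W_0-f$. So the analytic function $\Psi=f_s-if_\eta$ is continuous up to $\R$. Locally, $\Psi^2$ or $(\Psi-W_0')^2$ is real on $\R$, and hence continues analytically across it. Consequently there are finitely many gaps, say $n\ge1$.

The components of $\R\setminus\Gamma_y$ are called \emph{bands}; a band may be a single point. A band is \emph{void} if $h=0$ on it and \emph{saturated} if $h=W_0$. Apart from isolated points, $f_\eta<0$ on void bands and $f_\eta>0$ on saturated ones. On the gaps $f_\eta=0$.

\emph{There are at most two gaps.} Let $P=\prod(z-a_j)(z-b_j)$, with $\sqrt P\sim z^n$ at infinity. Put $S=z\Psi'+(1+\beta)\Psi$. This function is real on the gaps. It is imaginary on the bands, because $W_0$ is homogeneous. Its singularities are at worst inverse square roots. So $Q=-iS\sqrt P$ is entire and real. Since $h$ is bounded, $Q$ is a polynomial of degree $n+1$.

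On a gap, $S$ is the derivative of $sh'+\beta h$, which vanishes at both ends. On a bounded band of positive length, $|s|^{1+\beta}f_\eta$ vanishes at both ends and has derivative $\mp|s|^\beta\im S$. At a one-point band $Q=0$. So $Q$ has a zero in every gap and in every bounded band. Hence $2n-1\le n+1$, that is, $n\le2$.

If $n=2$, each gap contains exactly one zero of $Q$. In a gap between two void bands, $|s|^{1+\beta}h'$ would have two nonzero extrema, giving two zeros. In a gap between two saturated bands that does not contain $0$, the same holds for $|s|^{1+\beta}(h'-W_0')$. So the middle band is saturated and lies in $(0,\infty)$. Thus $n=2$ if and only if $h(s)=W_0(s)$ for some $s>0$. By monotonicity, this defines a threshold $y_*\in[-\infty,\infty]$.

\emph{The one-gap solution.} If $n=1$, then $a<0$, and Liouville's theorem gives
\begin{equation}\label{Psi}
\Psi=i\sqrt P\,\cM,\qquad\cM(z)=48+\int_{-\infty}^a\frac{d\varsigma(s)}{s-z},\qquad d\varsigma=\frac{W_0'(s)\,ds}{\pi|P(s)|^{1/2}}.
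\end{equation}
The condition $\Psi=48i(z-y)+o(1/z)$ at $i\infty$ means that
\[
\int(m-s)\,d\varsigma=24\ell^2,\qquad\int d\varsigma=48(y-m).
\]
The substitution $s=m-\ell\cosh\theta$ turns these equations into \eqref{ends}.

The solutions of \eqref{ends} are parametrized by $\sigma=m/\ell\in(-\infty,1)$. With $J_j=\int_0^\infty\cosh^j\theta\,(\cosh\theta-\sigma)^{-1/\alpha}d\theta$, they are
\[
24\pi\ell^{2+\beta}=\beta c_0J_1,\qquad y=\ell\big(\sigma+J_0/(2J_1)\big).
\]
Here $y\to-\infty$ as $\sigma\to-\infty$, and $\ell,y\to\infty$ as $\sigma\to1$.

For any $\sigma$, define $h$ by \eqref{Psi} and $h(\infty)=0$. Then $h=W_0$ to the left of $a$ and $h=0$ to the right of $b$. On $(a,b)$ we have $h'=-|P|^{1/2}\cM$. The function $\cM$ increases on $(a,\infty)$, and $24\le\cM\le48$ on $[m,\infty)$ by the first moment equation. Hence $h>0$ on $(a,b)$ and $f_\eta<0$ on $(b,\infty)$. For real $z<\min(0,b)$,
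\[
\frac{\Psi-W_0'}{i\sqrt P}=48+\int_{-\infty}^a\frac{W_0'(s)-W_0'(z)}{\pi|P(s)|^{1/2}(s-z)}ds+\int_b^\infty\frac{W_0'(z)\,ds}{\pi|P(s)|^{1/2}(s-z)}>0.
\]
Hence $f_\eta>0$ on $(-\infty,a)$ and $h<W_0$ on $(a,0)$.

If $\sigma\le0$, then $\beta J_1\le\beta\int_0^\infty\cosh^{-\beta}\theta\,d\theta\le1+\beta$. For $0<s<b$ this gives
\[
h(s)\le12\pi\ell(\ell-s)\le\tfrac12(1+\beta)(s/\ell)^\beta(1-s/\ell)W_0(s)\le\tfrac12W_0(s).
\]
So every $\sigma\le0$ yields a one-gap solution. Since $y>0$ at $\sigma=0$, we get $y_*>0$. For $\sigma$ near $1$ we have $h(m)\ge6\pi\ell^2>W_0(m)$, so $y_*<\infty$.

Finally, $\sigma\mapsto y$ is injective on $(-\infty,0]$ by uniqueness, and therefore increasing there. It is increasing on $[0,1)$ because $J_1$ and $J_0/J_1$ are. So it is a homeomorphism onto $\R$.
\end{proof}

\section{Proof of the main theorem}\label{sec main}

We work along a sequence of points $(x,t)$ and pass to subsequences freely. In Steps 1--3, $y$ has a finite limit.

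\emph{Step 1: on the bands, $\xi\to0$ locally in measure, for every fixed $M$.} Let $s_0$ be a point of a band with $f_\eta(s_0)\ne0$. We apply Lemma \ref{lem window} with $\lambda=(1+ws)^2$, $s$ near $s_0$, and $\rho=\eps w$, $\eps$ small.

If the band is void, use the first splitting. By \eqref{uv},
\[
\log|\cE|\le N(f+o(1))\le N(o(1)-c\eta).
\]
This implies \eqref{window}, and so $|\xi|\le\xi_0$.

If the band is saturated, then $s_0\ne0$. Let $\zeta(z)=(\pm\gamma/z)^{1/\alpha}$ be the turning point, and take $\Xi$ slightly larger than $\zeta(s_0)$. For $z\in\C^+$ near $s_0$, homogeneity gives
\[
\Lambda_\Xi(z)-\re W_0(z)=2\re\int_{\zeta(z)}^\Xi\sqrt{\gamma^2\zeta^{-2\alpha}-z^2}\,d\zeta.
\]
The right side vanishes on $\R$, and its gradient is $O(|\Xi-\zeta(z)|^{1/2})$. Since $f_\eta(s_0)>0$, we can fix $\Xi$ so that $\Lambda_\Xi-f\le-c\eta$ near $s_0$.

Use the second splitting, with $X$ as in Lemma \ref{lem wkb} and $p=p_\Xi(s_0)$. By \eqref{disc}, $\fr$ is bounded in the half-disc. Lemma \ref{lem wkb}(1) and \eqref{uv} give
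\[
|\cE|\le\omega\exp N(\Lambda_\Xi-f+\eps')
\]
for any $\eps'>0$. So \eqref{window} holds. By Lemma \ref{lem wkb}(2), $\fr$ is as small as we please on $I$ when $\eps$ and $|s-s_0|$ are small. The claim follows from \eqref{Nsat}.

\emph{Step 2: the limit of $G$.} Since $\tau^{-1/2}=o(w)$, Harnack's inequality shows that $\tilde G/G\to1$ for $z\in\C^+$. By \eqref{trace} and Proposition \ref{prop far}, $\log G$ is locally bounded there. So we may assume that $G\to G_\infty$. Then, for every $M$, $\xi$ converges weakly to $\xi_\infty=\arg G_\infty$. Use Step 1, and let $\eps\to0$ in Proposition \ref{prop far}. We obtain
\[
\log G_\infty=\frac1\pi\int_{\Gamma_y}\frac{\xi_\infty(s)\,ds}{s-z},\qquad\frac qw\to-\frac4\pi\int_{\Gamma_y}\xi_\infty\,ds.
\]
By \eqref{pos}, \eqref{uv} and Lemma \ref{lem wkb}(3), $\re G\to0$ in $L^1_{\rm loc}(\Gamma_y)$. So the Herglotz function $iG_\infty$ is analytic, real and increasing on each gap. Hence $\xi_\infty=\pi/2$ on $(a_j,\nu_j)$ and $\xi_\infty=-\pi/2$ on $(\nu_j,b_j)$, for some $\nu_j\in[a_j,b_j]$. Therefore
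\begin{equation}\label{Glim}
G_\infty=\frac{\prod(z-\nu_j)}{\sqrt{P(z)}},\qquad\frac qw\to4\lim_{z\to\infty}z(G_\infty-1)=4\sum(m_j-\nu_j).
\end{equation}

\emph{Step 3: dependence on $x$.} Replacing $x$ by $x'=x+\zeta/w$ changes $y$ by $O(1/N)$. Decompose $\psi^\pm$ as in \eqref{sys}, with $q(\cdot,t)$ in place of $q_0$. Then
\[
G=H_0+H_+e^{2ix'}+H_-e^{-2ix'},
\]
where the three terms are $\psi_1^+\psi_2^-+\psi_2^+\psi_1^-$, $\psi_2^+\psi_2^-$ and $\psi_1^+\psi_1^-$. The Wronskian relation gives $H_0^2-4H_+H_-=1$. The functions $H_0,H_\pm$ satisfy a linear system with coefficients $O(w)$. In particular,
\begin{equation}\label{Hplus}
\partial_{x'}H_+=2iwzH_++\frac q{2ik}\big(2H_++H_0e^{-2ix'}\big).
\end{equation}
Since $G$ is bounded over each period, so are $H_0,H_\pm$. They are therefore uniformly Lipschitz in $\zeta$, and we may assume that they converge. We keep the same notation for the limits.

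Apply \eqref{Glim} at points $x'$ with prescribed limits of $\zeta$ and of $e^{2ix'}$. We find that $\sqrt PH_0$ is a real monic polynomial of degree $n$. Also $\sqrt PH_+$ is a polynomial of degree less than $n$, and $\sqrt PH_-=(\sqrt PH_+)^*$. Then $H_0=1+O(z^{-2})$. Put $Z=2\lim_{z\to\infty}zH_+$. By \eqref{Glim},
\[
q(x',t)=4w\re(Ze^{2ix'})+o(w),\qquad|Z|\le\textstyle\sum\ell_j.
\]
Averaging \eqref{Hplus} gives $\partial_\zeta H_+=2izH_+-iZH_0$.

If $n=1$, then $\sqrt PH_+=Z/2$. The Wronskian relation gives $\sqrt PH_0=z-m$ and $|Z|=\ell$. The differential equation becomes $Z'=2imZ$.

If $n=2$, put $m_0=(m_1+m_2)/2$ and $z_1=z-m_0$, and write $P=z_1^4+p_2z_1^2+p_1z_1+p_0$. Then
\begin{gather*}
\sqrt PH_0=z_1^2+\mathsf c,\qquad2\sqrt PH_+=e^{2im_0\zeta}(Yz_1+Y_1),\\
P=(z_1^2+\mathsf c)^2-(Yz_1+Y_1)(\bar Yz_1+\bar Y_1),
\end{gather*}
with $\mathsf c,Y,Y_1$ depending on $\zeta$. The differential equation becomes $Y'=2iY_1$, $Y_1'=-2i\mathsf cY$. For $\varrho=|Y|^2=|Z|^2$ we obtain
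\[
\varrho'^2=4\Pi(\varrho),\qquad\varrho''=2\Pi'(\varrho),\qquad\Pi(\varrho)=\varrho(\varrho+p_2)^2-4p_0\varrho-p_1^2.
\]
The polynomial $\Pi$ is the resolvent cubic of $P$. Its roots are
\[
(\ell_1-\ell_2)^2<(\ell_1+\ell_2)^2\le(m_2-m_1)^2.
\]
Since $\varrho\le(\ell_1+\ell_2)^2$, this proves part (2) of Theorem \ref{thm main}.

\emph{Step 4: $|y|\to\infty$.} Now put $k=k_0+wz$. We may assume that $\delta(k_0)/w\to\infty$, or that $(k_0-n)/w$ converges for some integer $n\ge2$. Apply Lemma \ref{lem tail} in the first case and Lemma \ref{lem wkb} in the second. For each $\Xi>0$, away from at most one point $z$,
\[
\frac2N\log\|\bT_X\|\le C\Xi\eta+o(1),
\]
and on the real line $R_X\to0$ and $W=o(N)$.

The argument for \eqref{hP} now gives $h\equiv0$. By \eqref{F}, subharmonicity and \eqref{vbound}, $|u|,|v|\le e^{o(N)}$ locally uniformly in $\overline{\C^+}$. Repeat Step 1, with the first splitting for $s_0>0$, and with the second splitting, $p=0$ and small $\Xi$ for $s_0<0$. It shows that $\xi\to0$ locally in measure. By Proposition \ref{prop far}, $q=o(w)$.

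In part (2) we always have $\sup_\zeta|Z|=\sum\ell_j=|\Gamma_y|/2$. Together with Step 4 this gives the limit in part (1). The limit is finite by Proposition \ref{prop far}. \qed

\section{The phase}\label{sec phase}

Here $1/2<\alpha<1$, so $\beta<1$ and $Nw\to0$. It suffices to prove Theorem \ref{thm phase} along a subsequence of any sequence for which $y$ tends to a limit below $y_*$. The quantities $h,f,a,b$ now correspond to the current value of $y$. They converge, by Theorem \ref{thm gaps} and \eqref{Psi}.

We use the main theorem of Simonov \cite{Sim}, with zero periodic background. For a half-line potential of the form \eqref{data} with $1/2<\alpha<1$, and for all boundary conditions but one, it states that the spectral density is
\[
C\exp(-C'|E-1|^{-\beta})(1+o(1)),\qquad E\to1,
\]
with $C,C'>0$. By Lemma \ref{lem wkb}(3), for all boundary conditions but one the ratio of this density to $1-|R|^2$ has a positive limit. Hence, for some constant $C_W$,
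\begin{equation}\label{Sim}
W(k)=c_0|k-1|^{-\beta}+C_W+o(1),\qquad k\to1.
\end{equation}

Let $\chi_K(s)=\chi(s/K)$, where $0\le\chi\le1$ is smooth, equals $1$ on $[-1,1]$, and is supported in $[-2,2]$. Put $L=\log|u|^2-W1_{|k|<1}$.

\begin{lemma}\label{lem outer}
We have $\sum\kappa_j<\infty$ and $\cB\to\exp(-2i\sum\arctan\kappa_j)$ locally uniformly in $z$. For large $K$,
\[
\limsup_{t\to\infty}\sup_{|z|\le K/2}|\mathcal S((1-\chi_K)L)|\le CK^{-1/2}.
\]
Any weak limit of $L$ on $K\le|s|\le2K$ has $L^1(ds)$ norm at most $C\sqrt K$.
\end{lemma}

\begin{proof}
Write $q_0=Q'+q_1$ with $Q\in L^2$ and $q_1\in L^1$. Then $-\partial_x^2+q_0\ge-\frac12\partial_x^2-2Q^2-|q_1|$, and (C) gives $\sum\kappa_j<\infty$. We may assume that all $\mu_j$ converge.

On a suitable small circle about $i\kappa_j$, $G$ is bounded, $|u|\ge c$ by \eqref{vbound}, and $|r|\to\infty$. Inside the circle $r$ has one pole and no zeros. Since $F$ in \eqref{F} is entire, the argument principle shows that $u$ has a zero inside. As $\mu_j\le\kappa_j$, it follows that $\mu_j\to\kappa_j$. This gives the limit of $\cB$.

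By Proposition \ref{prop far}, $|q(x',t)|\le Cw$ for $|x'-x|\le ct$. Let $\re k$ lie in a compact subset of $(0,\infty)$. Then \eqref{ric} and \eqref{disc}, applied at time $t$ from either side, give $\mathfrak m_\pm/ik=1+O(w/\im k)$ for $Cw\le\im k\le1$. By the Herglotz property, each of the functions
\[
\mathfrak m_\pm/ik-1,\qquad G-1,\qquad\log G
\]
is then $O(w/\im k)$ for all $0<\im k\le1$.

Let $\theta_d$ be a smooth bump of scale $d\ge Kw$, supported where $k>0$ and $|k-1|$ is comparable to $d$. It has an extension with $\bar\partial\theta_d=O(\im k/d^2)$. By Stokes' formula, the boundary value of each function above, paired with $\theta_d$, is $O(w)$.

Put $\mathcal A=|u|^2$ for $k>1$, and $\mathcal A=e^W|v|^2$ for $0<k<1$. Then $1/\mathcal A=\re(\mathfrak m_\pm/ik)$ respectively. So $\int\theta_d(\mathcal A^{-1}-1)\,dk\le Cw$ for $\theta_d\ge0$.

In the windows used in Proposition \ref{prop far} we have $\cN=(1+O(w/d))\mathcal A$, by \eqref{Nsat}. Integrate the imaginary part of the formula in Lemma \ref{lem window} against $\theta_d$. The Gaussian has width $o(w)$, so we get $\int\theta_d(\mathcal A-1)\,dk\le Cw$. Since $\log^2\mathcal A\le\mathcal A+\mathcal A^{-1}-2$,
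\[
\int\theta_d|\log\mathcal A|\,dk\le C\sqrt{wd}.
\]
Now $L=\log\mathcal A$ for $k>1$, and $L=2\log|G|-\log\mathcal A$ for $0<k<1$. Hence $|\int\theta_dL\,dk|\le C\sqrt{wd}$.

A dyadic partition bounds the part of $\mathcal S((1-\chi_K)L)$ coming from $|k-1|\le1/2$ by $CK^{-1/2}$. The same estimate shows that the even function $L$ tends weakly to $0$ away from $0,\pm1$. By \eqref{tail} and \eqref{L2}, $L$ is uniformly integrable with respect to $\jb k^{-2}dk$. So the remaining part tends to $0$. The last claim follows from the bound on $\log\mathcal A$ and from $\log G_\infty=O(1/z)$.
\end{proof}

The next lemma takes the place of the Airy parametrix.

\begin{lemma}\label{lem edge}
Let $\sigma_*(\zeta)=\exp(i\zeta^{3/2})$ for $\zeta>0$ and $\sigma_*=1$ for $\zeta\le0$. Then $\|\sigma_*-F_*\|_\infty<1$ for some $F_*\in H^\infty$.
\end{lemma}

\begin{proof}
Let $0\le\chi_+\le1$ be smooth, equal to $0$ for $\zeta<1$ and to $1$ for $\zeta>2$. Extend $\chi_+\sigma_*$ to $\C^+$ using a cutoff to the sector $\arg\zeta<\pi/2$. The $\bar\partial$ derivative of the extension decays rapidly, so $\chi_+\sigma_*\in H^\infty+C_0$. Thus $\sigma_*$ differs from $\frac12-\chi_+$ by an element of $H^\infty+C_0$. By (E), its Hankel operator has essential norm at most $1/2$.

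If the norm were $1$, it would be attained. Then $\sigma_*U\in\overline{H^2}$ for some nonzero $U\in H^2$. Take the function equal to $U$ in $\C^+$ and to the extension of $\sigma_*U$ below $\R$. Multiply it by $\exp(i\zeta^{3/2}/2)$, where $0<\arg\zeta<2\pi$. The product is entire and bounded in the right half-plane. It decays like $e^{-c|\zeta|^{3/2}}$ on the imaginary axis. So it vanishes, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm phase}]
\emph{Step 1: conjugation.} Let $\mathcal H$ be analytic with $\re\mathcal H=h$, and put
\[
\cK_0=N\mathcal H+\frac{C_W}{\pi i}\log\frac{z-m+\sqrt P}\ell.
\]
Then $\re\cK_0=NW_0+C_W$ to the left of $a$, and $\re\cK_0=0$ to the right of $b$. Fix $K_0$ with $[a,b]\subset(-K_0/2,K_0/2)$. Define
\begin{gather*}
\mathsf h=\chi_{K_0}\re\cK_0+(1-\chi_{K_0})W1_{|k|<1},\qquad\cK=\mathcal S\mathsf h-4i\sum\arctan\kappa_j,\\
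U=ue^{-\cK/2},\qquad V=ve^{\cK/2},\qquad\sigma=re^{i\im\cK}.
\end{gather*}
By \eqref{Sim}, $\re(\cK-\cK_0)\to0$ locally uniformly in $\overline{\C^+}$. This real part vanishes on $[-K_0,K_0]$. So near $[a,b]$, $\cK-\cK_0$ is an imaginary constant up to $o(1)$. On $\R$ we have
\begin{equation}\label{UV}
e^{-\mathsf h}V=\bar U+\sigma U,\qquad e^{\mathsf h-W}U=\bar V-\bar\sigma V,
\end{equation}
and locally $-C\le\mathsf h\le W+C$.

We have $\Theta=\Theta(k_0)+24N(z-y)^2+o(1)$, and $\Psi$ is real on the gap. So $\arg\sigma$ is constant on $[a,b]$ up to $o(1)$. To find the constant, average with respect to the arcsine distribution of $[k_a,k_b]$. The average of $\Theta$ is $\Theta(k_m)+12N\ell^2+o(1)$. The principal value average of $1/(k-k')$ is $0$ for $k'$ in the gap, and $((k_a-k')(k_b-k'))^{-1/2}$ for $k'<k_a$. Therefore
\[
\sigma=e^{i\vartheta}+o(1)\quad\text{on }[a,b],
\]
with $\vartheta$ given by \eqref{phase}.

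\emph{Step 2: $U$ and $V$ are bounded in $L^2_{\rm loc}(ds)$.} Since $G$ is bounded at $z=i$, $\re G$ is bounded in $L^1_{\rm loc}$ and $\log G$ is bounded in $L^2_{\rm loc}$. By \eqref{pos}, $|U|^2\le C\re G$ for $s\le a$, and $|V|^2\le C\re G$ for $s\ge b$. Lemma \ref{lem window}, in the windows of Step 1 of Section \ref{sec main}, bounds $\cN$ in $L^1_{\rm loc}$ off $[a,b]$. This bounds $U$ for $s>b$ and, by \eqref{Nsat}, $V$ for $s<a$.

By Lemma \ref{lem outer}, for large $K$ and $|z|\le K/2$,
\begin{equation}\label{logU}
\log U=\mathcal S(\chi_K\log|U|)+O(K^{-1/2})+o(1).
\end{equation}
So the $H^2$ norm of $U$ in this half-disc is at most $C_K(1+\Lambda)$, where $\Lambda=\|U\|_{L^2(-2K,2K)}$. The analogous bound holds for $V=G/U$.

Suppose $\Lambda\to\infty$. Any weak limit of $U/\Lambda$ vanishes on the bands, and hence identically. So $U/\Lambda\to0$ in $L^2$ with respect to area near $[a,b]$.

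Near each point of $[a,b]$ there is a uniformly bounded analytic function $F_1$ on a half-disc, with $|\sigma-F_1|\le1-c$ for $s\ge a$. At points other than $b$, take $F_1=e^{i\vartheta}$. Near $b$, the equation $\zeta(z)^{3/2}=\int_b^z\sqrt P\cM$ defines a conformal map, and we take $F_1=e^{i\vartheta}F_*(N^{2/3}\zeta(z))$. Multiplying the first relation in \eqref{UV} by $U$ gives
\[
c|U|^2+\re(F_1U^2)\le C\re G.
\]
For $s\le a$ this holds too, since $|U|^2\le C\re G$ there.

Integrate against a smooth cutoff. By Stokes' formula, the term $F_1U^2$ contributes $o(\Lambda^2)$. A finite covering of $[a,b]$ now gives $\Lambda^2=o(\Lambda^2)$, a contradiction. The argument for $V$ is the same, with $-\bar\sigma$ in place of $\sigma$, the roles of $a$ and $b$ interchanged, and $F_*^*(-\zeta)$ in place of $F_*(\zeta)$.

\emph{Step 3: the model problem.} Let $U_\infty,V_\infty$ be weak limits, and let $e^{i\vartheta}\to\sigma_0$. Since $0<h<W_0$ on the gap, \eqref{UV} gives
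\[
\bar U_\infty=-\sigma_0U_\infty,\qquad\bar V_\infty=\bar\sigma_0V_\infty\qquad\text{on }(a,b).
\]
For $s>b$ we have $\sigma=re^{\cK}$. This function is analytic above the line and has modulus $e^{Nf+O(1)}$ there. As $f_\eta<0$, $\sigma U\to0$ weakly. For $s<a$ we have $\bar\sigma=(1+o(1))e^{NW_0+C_W-\cK}/r$, and in the same way $\bar\sigma V\to0$ weakly. So $V_\infty=\bar U_\infty$ off $[a,b]$.

Thus $U_\infty$ and $V_\infty$ continue analytically to $\C\setminus[a,b]$, by $V_\infty^*$ and $U_\infty^*$ respectively. By Step 2, $\log|U|$ is bounded in $L^2_{\rm loc}$; let $L_\infty$ be its weak limit. By \eqref{logU} and Lemma \ref{lem outer},
\[
\log U_\infty=\mathcal SL_\infty,\qquad\int_{K\le|s|\le2K}|L_\infty|\,ds\le C\sqrt K.
\]
So $\log U_\infty(i\eta)\to0$ as $\eta\to\infty$, and the means of $|\log|U_\infty||$ over large half-annuli tend to $0$. The same is true of $V_\infty=G_\infty/U_\infty$. Hence both continued functions are analytic at infinity, with value $1$.

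The boundary value of $\sigma_0U_\infty\pm iV_\infty$ below the gap is $\mp i$ times the value above. Both values are in $L^2$. By Liouville's theorem,
\[
\sigma_0U_\infty\pm iV_\infty=(\sigma_0\pm i)\Big(\frac{z-a}{z-b}\Big)^{\mp1/4}.
\]
Subtracting the squares of these two identities gives
\[
G_\infty=U_\infty V_\infty=1-\frac{\ell\im\sigma_0}z+O(z^{-2}).
\]
By \eqref{Glim}, $q/w+4\ell\sin\vartheta\to0$.
\end{proof}

\section{Concluding remarks}\label{sec concl}

1. The constants $\theta_0$ and $\zeta_0$ in Theorem \ref{thm main} are not determined for $\alpha\le1/2$ or for $y\ge y_*$. For $\alpha\le1/2$ the integral in \eqref{phase} diverges at $k=-1$, so a different formula is needed.

2. Our estimates lose powers of $t$, which is harmless only because $N$ is much larger than $\log t$. For this reason the proof does not cover the endpoint $\alpha=1$ considered in \cite{R25}.

3. We have used that the right Jost solution is entire. Data with a tail at $+\infty$ as well, which Matveev's problem includes, are not treated here.

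\end{document}
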